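\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{\sc Homogeneous Hilbert geometries without Jordan or Lie structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Vinberg's theory of homogeneous cones fails in Hilbert space. We construct a cone in $\ell^2$, bounded by a cubic hypersurface, whose group of projectivities is transitive, irreducible, and discrete in the operator norm. The associated tube is biholomorphic to a bounded homogeneous domain on which no connected Banach--Lie group acts transitively. We also construct, in every nonseparable Hilbert space, smooth strictly convex homogeneous cones that do not come from spin factors.
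\end{abstract}

\section{Introduction}

An open convex cone is homogeneous if its linear automorphisms act transitively on it. In finite dimensions such cones are algebraic objects. Koecher \cite{Koe} and Vinberg \cite{V1} proved that the self-dual ones are the cones of Euclidean Jordan algebras, and Vinberg \cite{V2} showed that every homogeneous cone without lines is an orbit of a connected triangular Lie group in a generalized matrix algebra. As a result, mild extra hypotheses force a Jordan structure. A homogeneous cone with an irreducible automorphism group is self-dual, see \cite{V3}, and a strictly convex homogeneous cone is a Lorentz cone, that is, the cone of a spin factor. All of this rests on the fact that a homogeneous cone is \emph{Lie homogeneous}: the Lie algebra of its automorphism group is already transitive on the tangent spaces.

Our main result, Theorem~\ref{thm:main}, shows that this fact fails as badly as possible in separable Hilbert space. There is a homogeneous cone $\Omega\subseteq\ell^2$, whose order unit norms are equivalent to the Hilbert norm, such that $\Aut(\Omega)=\R_{>0}\times G$ with $G$ \emph{discrete} in the operator norm. Its only bounded infinitesimal automorphisms are therefore the scalars. The cone is the hyperbolicity cone of a $G$-invariant cubic form and $G$ acts irreducibly, just as for the positive definite $3\times3$ matrices over the reals, the complex numbers, the quaternions and the octonions. Nevertheless, it is not the cone of a JB-algebra. Every finite dimensional cubic hyperbolicity cone without lines occurs as a section of $\Omega$. By contrast, the finite dimensional homogeneous cubics form an explicit list, found by de Wit and Van Proeyen \cite{dWVP}; see also \cite{Cor}.

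In Theorem~\ref{thm:tube} we deduce that complex $\ell^2$ contains a bounded homogeneous domain that is not homogeneous under any connected Banach--Lie group. A separate, explicit construction deals with strict convexity. By Theorem~\ref{thm:strict}, every nonseparable Hilbert space contains smooth strictly convex homogeneous cones that are not Lorentz cones, and whose Hilbert geometries are arbitrarily close to real hyperbolic space.

These results bear on the program of recognizing JB-algebras from the symmetries of their cones. Walsh \cite{W} showed that in finite dimensions a Hilbert's metric isometry that is not a projectivity forces a Jordan structure. Roelands and Wortel \cite{RW} determined the isometry groups for all unital JB-algebras and pointed to the problem of extending Walsh's results to infinite dimensions. Since then, gauge-reversing maps have been shown to characterize spin factors among the strictly convex cones \cite{LRvI}, JH-algebras among the reflexive order unit spaces \cite{LRW}, and JB-algebras in general \cite{RT}. Our examples show that a transitive group of projectivities cannot replace the gauge-reversing map, even with irreducibility or strict convexity. Chu's extension of the Koecher--Vinberg theorem to Hilbert spaces \cite{Chu} passes from homogeneity to Lie homogeneity at the end of its second section. Our cubic cone is not self-dual (Remark~\ref{rem:selfdual}), so it does not contradict Chu's theorem, but it shows that this step cannot follow from homogeneity alone.

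The proof of Theorem~\ref{thm:main} runs as follows. We build $\Omega$ from finite dimensional cubic cones by Fra\"iss\'e's method \cite{Fr}. Hyperbolic cubics cannot be amalgamated in general \cite{SS}, but we show that they can along a class of embeddings which we call regular. This readily gives a dense orbit. The difficulty is to reach \emph{every} point of the completion. For spheres of separable Banach spaces, the gap between a dense orbit and a single orbit is the subject of Mazur's rotation problem, see \cite{CFR}. We cross it with Theorem~\ref{thm:link}, which places two nearby cubic forms at a small angle to each other without losing hyperbolicity, with bounds independent of the dimension. Nearby points can then be matched by automorphisms that are close to the identity on any given finite dimensional stage, and suitable infinite products of these converge. This last step is modelled on the arguments for the Urysohn space \cite{Ur} and the Gurari\u{\i} space \cite{KS}.

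\section{Preliminaries}

We fix notation for cones and collect what we need about hyperbolic cubic forms.

\subsection{Homogeneous cones}

Let $X$ be a real Hilbert space and let $\Omega\subseteq X$ be a nonempty open convex cone whose closure contains no lines. The closure defines a partial order, and each $x\in\Omega$ gives an \emph{order unit norm}
\[
\norm{v}_x:=\inf\{\lambda>0\colon -\lambda x\le v\le\lambda x\}.
\]
These norms are mutually equivalent. For all our cones they will also be equivalent to the Hilbert norm. With $M(x/y):=\inf\{\lambda>0\colon x\le\lambda y\}$, \emph{Hilbert's metric} on the rays of $\Omega$ is
\[
d_H(x,y):=\log\big(M(x/y)M(y/x)\big).
\]
We write $\Aut(\Omega)$ for the group of bounded invertible operators that map $\Omega$ onto itself. It acts on the rays by $d_H$-isometries, the \emph{projectivities}. Its Lie algebra $\mathfrak{aut}(\Omega)$ consists of the bounded operators $A$ with $\exp(sA)\in\Aut(\Omega)$ for all $s\in\R$, and $\Omega$ is \emph{Lie homogeneous} if $\mathfrak{aut}(\Omega)x=X$ for all $x\in\Omega$. The cone of a unital JB-algebra is Lie homogeneous, because its Lie algebra contains all multiplication operators.

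\subsection{Cubic spaces}

We use the same letter for a continuous cubic form and the associated symmetric trilinear form. For a cubic form $c$ on a Hilbert space $W$ put $\norm{c}:=\sup_{|w|\le1}|c(w)|$. A theorem of Banach \cite{Ba} states that
\begin{equation}\label{eq:banach}
|c(u,v,w)|\le\norm{c}\,|u|\,|v|\,|w|\qquad(u,v,w\in W).
\end{equation}
Suppose that $\norm{c}\le1$, and consider on $\R\oplus W$ the cubic form
\[
p(t,w):=t^3-3t|w|^2+2c(w).
\]
As a polynomial in $t$ it has three real roots, all in $[-2|w|,2|w|]$. Indeed, if $c(w)=-|w|^3\cos3\phi$ with $0\le\phi\le\pi/3$, the roots are $2|w|\cos(\phi+2k\pi/3)$. The largest root $r(w)$ is continuous in $w$ and satisfies $|w|\le r(w)\le2|w|$.

\begin{definition}
We write $V(W,c)$ for $\R\oplus W$ together with $p$ and the set $\Omega:=\{(t,w)\colon t>r(w)\}$. A \emph{cubic space} is a triple $(V,p,\Omega)$ that is linearly isomorphic to some $V(W,c)$. We put $\Sigma:=\{x\in\Omega\colon p(x)=1\}$.
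\end{definition}

Thus $p$ is hyperbolic with respect to $(1,0)$ and $\Omega$ is its hyperbolicity cone. G{\aa}rding's theorem \cite{Ga} says that $\Omega$ is convex and that for every $x\in\Omega$ and $v\in V$ the roots of $s\mapsto p(v-sx)$ are real, and are all positive exactly when $v\in\Omega$. These assertions involve finitely many vectors at a time, so they hold in any dimension. In particular, $\Omega$ is determined by $p$ and any one of its points.

For $x\in\Sigma$ define
\[
t_x(v):=p(x,x,v),\qquad \ip{u}{v}_x:=2t_x(u)t_x(v)-p(x,u,v),\qquad W_x:=\ker t_x,\qquad c_x:=\tfrac12p|_{W_x}.
\]
The next lemma says that any $x\in\Sigma$ can serve as base point. In finite dimensions this normal form is well known, see \cite{Sa,Li}.

\begin{lemma}\label{lem:base}
Let $V$ be a cubic space and $x\in\Sigma$. Then $\ip{\cdot}{\cdot}_x$ is an inner product, and its norm satisfies $|v|_x\le\norm{v}_x\le3|v|_x$. The vector $x$ is a unit vector with orthogonal complement $W_x$, we have $\norm{c_x}\le1$, and $(t,w)\mapsto tx+w$ is an isomorphism of $V(W_x,c_x)$ onto $V$.
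\end{lemma}

\begin{proof}
For $v=tx+w$ with $w\in W_x$ we have $\ip{v}{v}_x=t^2+\ip{w}{w}_x$ and
\[
p(v)=t^3-3t\ip{w}{w}_x+2c_x(w).
\]
This polynomial in $t$ has real roots, so $\ip{w}{w}_x\ge0$ and $|c_x(w)|\le|w|_x^3$. By G{\aa}rding's theorem, $\norm{v}_x$ is the largest modulus of a root of $s\mapsto p(v-sx)$. These roots have mean square $t^2+2|w|_x^2$ and modulus at most $|t|+2|w|_x$, which gives the norm estimates. Since the order unit norms are equivalent, $|\cdot|_x$ is equivalent to the original Hilbert norm. The cones correspond by G{\aa}rding's theorem.
\end{proof}

The same argument shows that a finite dimensional hyperbolic cubic whose closed cone contains no lines defines a cubic space. An example is the determinant on the real symmetric $3\times3$ matrices. As $|p(v)|\le\norm{v}_x^3$, inequality \eqref{eq:banach} yields
\begin{equation}\label{eq:pbound}
|p(u,v,w)|\le27\,|u|_x|v|_x|w|_x .
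\end{equation}

\subsection{Regular embeddings}

\begin{definition}
Let $U$ and $V$ be finite dimensional cubic spaces. A linear map $f\colon U\to V$ is a \emph{regular embedding} if $p\circ f=p$, if $f$ maps the cone of $U$ into that of $V$, and if there is a linear map $P\colon V\to U$ with
\[
p(fu,fu,v)=p(u,u,Pv)\qquad(u\in U,\ v\in V).
\]
\end{definition}

Compositions of regular embeddings are regular. The definition does not refer to a base point, but it can be checked at any one.

\begin{lemma}\label{lem:regular}
Let $f\colon U\to V$ be linear and let $x\in\Sigma_U$ satisfy $fx\in\Sigma_V$. Then $f$ is regular if and only if it restricts to a linear isometry $j\colon W_x\to W_{fx}$ with
\begin{equation}\label{eq:regular}
c_{fx}(jw,jw,v)=c_x(w,w,j^*v)\qquad(w\in W_x,\ v\in W_{fx}).
\end{equation}
In that case $P$ is the adjoint of $f$ for the inner products at $x$ and $fx$.
\end{lemma}

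\begin{proof}
A regular $f$ preserves the trilinear forms, so it is an isometry for these inner products. Polarization gives $p(fu,fu',v)=p(u,u',Pv)$, hence $\ip{fu}{v}_{fx}=\ip{u}{Pv}_x$. So $P=f^*$, and \eqref{eq:regular} follows.

Conversely, taking $v=jw$ in \eqref{eq:regular} gives $c_{fx}\circ j=c_x$, so $f$ preserves $p$ and the cones. In any $V(W,c)$ we have
\begin{equation}\label{eq:polar}
p\big((t,w),(t,w),(s,v)\big)=s(t^2-|w|^2)-2t\ip{w}{v}+2c(w,w,v),
\end{equation}
which shows that $P=f^*$ has the required property.
\end{proof}

\section{Amalgamation of cubic spaces}

All cubic spaces in this section are finite dimensional.

\subsection{Gluing along a common subspace}

\begin{lemma}\label{lem:amalgam}
Let $f_i\colon U\to V_i$, $i=1,2$, be regular embeddings and let $x\in\Sigma_U$. Then there are a cubic space $V$ and regular embeddings $g_i\colon V_i\to V$ with $g_1f_1=g_2f_2$. Moreover, for the inner products at the images of $x$, the subspaces $g_1((f_1U)^\perp)$ and $g_2((f_2U)^\perp)$ are orthogonal.
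\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:base} and~\ref{lem:regular} we may assume that $U=V(W_0,c_0)$ and $V_i=V(W_0\oplus W_i,c_i)$, where
\[
c_i(u+w)=c_0(u)+3c_i(u,w,w)+c_i(w)\qquad(u\in W_0,\ w\in W_i).
\]
On the orthogonal sum $W:=W_0\oplus W_1\oplus W_2$ define
\[
c(u+w_1+w_2):=c_1(u+w_1)+c_2(u+w_2)-c_0(u).
\]
This form extends $c_1$ and $c_2$. If $w_1$ and $w_2$ are nonzero, put $\lambda_i:=|w_i|/|w_1+w_2|$ and $\hat w_i:=w_i/\lambda_i$. Since $\lambda_1^2+\lambda_2^2=1$, expanding gives
\[
c(u+w_1+w_2)=\sum_{i=1}^2\lambda_i^2\left(\frac{1+\lambda_i}{2}\,c_i(u+\hat w_i)+\frac{1-\lambda_i}{2}\,c_i(u-\hat w_i)\right).
\]
This is a convex combination of values of $c_1$ and $c_2$ at vectors of norm $|u+w_1+w_2|$. Hence $\norm{c}\le1$. As $c$ has no terms linear in $w_1$ or in $w_2$, both inclusions into $V:=V(W,c)$ satisfy \eqref{eq:regular}.
\end{proof}

\subsection{Gluing at a small angle}

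The following theorem is the key estimate. The bound $\norm{c}\le1$ in it has to be exact, since it is equivalent to hyperbolicity. The proof is a computation, which we give in the appendix.

\begin{theorem}\label{thm:link}
Let $0<\theta\le\frac1{20}$ and let $c_+$ and $c_-$ be cubic forms of norm at most one on a Euclidean space $W$, with $\norm{c_+-c_-}\le\theta^5/100$. Define isometries $j_\pm\colon W\to W\oplus W$ by $j_\pm w:=(w\cos\theta,\pm w\sin\theta)$. Then there is a cubic form $c$ on $W\oplus W$ with $\norm{c}\le1$ and
\[
c(j_\pm w,j_\pm w,v)=c_\pm(w,w,j_\pm^*v)\qquad(w\in W,\ v\in W\oplus W).
\]
\end{theorem}

By Lemma~\ref{lem:regular}, the maps $J_\pm(t,w):=(t,j_\pm w)$ are then regular embeddings of $V(W,c_\pm)$ into $V(W\oplus W,c)$, and $\norm{J_+-J_-}\le2\theta$. We apply this to a single cubic space seen from two nearby base points.

\begin{lemma}\label{lem:move}
For every $\eps>0$ there is a $\delta(\eps)>0$ with the following property. If $V$ is a cubic space and $x,y\in\Sigma$ satisfy $|x-y|_x<\delta(\eps)$, then there are a regular inclusion $V\subseteq V'$ and a regular embedding $f\colon V\to V'$ such that
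\[
fy=x\quad\text{and}\quad|fv-v|_x\le\eps|v|_x\quad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
Let $\eta:=|x-y|_x$ be small. Operator norms refer to $|\cdot|_x$, and all implied constants are absolute. Write $\ip{u}{v}_y=\ip{Au}{v}_x$ with $A$ positive definite. By \eqref{eq:pbound} we have $\norm{A-I}=O(\eta)$. So $A^{1/2}y$ is a unit vector at distance $O(\eta)$ from $x$, and there is a rotation $R$ with $RA^{1/2}y=x$ and $\norm{R-I}=O(\eta)$. Then $S:=RA^{1/2}$ is an isometry from $(V,|\cdot|_y)$ onto $(V,|\cdot|_x)$ with $Sy=x$ and $\norm{S-I}=O(\eta)$. In particular, $SW_y=W_x$.

The forms $c_+:=c_x$ and $c_-:=c_y\circ S^{-1}$ on $W_x$ have norm at most one. They are restrictions of $\frac12p$ and $\frac12p\circ S^{-1}$, so $\norm{c_+-c_-}=O(\eta)$ by \eqref{eq:pbound}. Put $\theta:=\min\{\eps/4,1/20\}$. If $\eta$ is small enough in terms of $\eps$, then Theorem~\ref{thm:link} applies. Identify $V=V(W_x,c_+)$ with its image under $J_+$ in $V':=V(W_x\oplus W_x,c)$. Since $S$ is an isomorphism of the cubic space $V$ onto $V(W_x,c_-)$, the map $f:=J_-S$ is regular. It sends $y$ to $x$, and $\norm{f-J_+}\le2\theta+\norm{S-I}\le\eps$ for small $\eta$.
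\end{proof}

\section{A homogeneous cubic cone}

\subsection{The construction}

Let $\R e=V_1\subseteq V_2\subseteq\cdots$ be finite dimensional cubic spaces with regular inclusions, where $e\in\Sigma$. Let $X_0$ be their union and let $X$ be its completion for $|\cdot|_e$. The forms $c_e$ extend by continuity to a form of norm at most one, so $X$ is a separable cubic space. We write $\Omega$ and $\Sigma$ for its cone and level set, and put
\[
G:=\{g\in\Aut(\Omega)\colon p\circ g=p\},\qquad G_0:=\{g\in G\colon gX_0=X_0\}.
\]
Note that $|gv|_{gx}=|v|_x$ for $g\in G$ and $x\in\Sigma$. By Lemma~\ref{lem:regular} and continuity, if $x\in\Sigma\cap V_n$ and $P_n$ is the orthogonal projection onto $V_n$ for $\ip{\cdot}{\cdot}_x$, then
\begin{equation}\label{eq:proj}
p(u,u',v)=p(u,u',P_nv)\qquad(u,u'\in V_n,\ v\in X).
\end{equation}

\begin{lemma}\label{lem:chain}
The chain can be chosen, together with a countable set $D\subseteq\Sigma\cap X_0$ that is dense in $\Sigma$, so that the following hold.
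\begin{itemize}
\item[(a)] If $k\ge1$ and $x,y\in D$ satisfy $|x-y|_x<\delta(2^{-k})$, then for every $n$ there is a $g\in G_0$ with $gy=x$ and $|gv-v|_x\le2^{-k}|v|_x$ for all $v\in V_n$.
\item[(b)] For every $n$ there is a $g\in G_0$ with $ge=e$ such that $g(W_e\cap V_n)$ is orthogonal to $V_n$ for $\ip{\cdot}{\cdot}_e$.
\item[(c)] For every $x\in D$ there are infinitely many $n$ such that $x\in V_n$, $V_{n+1}=V_n\oplus\R z_n$, and $p(v+sz_n)=p(v)-3t_x(v)s^2$ for all $v\in V_n$ and $s\in\R$.
\item[(d)] For every finite dimensional cubic space $U$ there is an injective linear map $f\colon U\to X$ with $p\circ f=p$ and $f^{-1}(\Omega)=\Omega_U$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{partial symmetry} of $V_n$ is a map of the form $fu\mapsto f'u$, where $f,f'\colon U\to V_n$ are regular embeddings. It remains a partial symmetry of all later stages. Lemma~\ref{lem:amalgam} gives regular embeddings $g,g'\colon V_n\to V$ with $gf=g'f'$. If we regard $V_n$ as a subspace of $V$ through $g'$, then $g$ is a partial symmetry of $V$ that extends the given one and has domain $V_n$. Doing the same for its inverse, we obtain a regular extension of $V_n$ and an extension of the partial symmetry whose domain and range both contain $V_n$. We call this \emph{enlarging} the partial symmetry.

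Suppose that a partial symmetry is enlarged at infinitely many stages. The union is a linear bijection $g$ of $X_0$ that preserves $p$ and the cone. It is an isometry from $|\cdot|_e$ to $|\cdot|_{ge}$, so it extends to an element of $G_0$.

Whenever $V_n$ has been built, we add a countable dense subset of $\Sigma\cap V_n$ to $D$. We then obtain $V_{n+1}$ by carrying out one of the following tasks.
\begin{itemize}
\item[(1)] For a triple $(x,y,k)$ as in (a), apply Lemma~\ref{lem:move} to $V_n$, and record the partial symmetry $f$.
\item[(2)] Amalgamate $V_n$ with a copy of itself over $\R e$, and record the partial symmetry that maps $V_n$ to the copy.
\item[(3)] For a point $x\in D$, write $V_n=V(W,c)$ with base point $x$, and put $V_{n+1}:=V(W\oplus\R z_n,\tilde c)$, where $\tilde c(w+sz_n):=c(w)$.
\item[(4)] Enlarge a recorded partial symmetry.
\end{itemize}
Only countably many tasks arise at each stage, so we can schedule them in such a way that each is carried out infinitely often. This gives (a), (b) and (c).

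For (d) we schedule countably many further tasks, each once. Put $\theta_i:=2^{-i}/20$. Consider the finite sequences $\sigma=(c_1,\dots,c_k)$ of cubic forms on some $\R^d$ that have rational coefficients and norm at most one, and satisfy $\norm{c_{i+1}-c_i}\le\theta_i^5/100$. The task for $\sigma$ is to produce a regular embedding $f_\sigma$ of $V(\R^d,c_k)$ into $V_{n+1}$ with $f_\sigma(1,0)=e$. If $k=1$, we amalgamate over $\R e$. If $k>1$, we wait until $\sigma':=(c_1,\dots,c_{k-1})$ has been treated. We then apply Theorem~\ref{thm:link} to $c_{k-1}$ and $c_k$, and amalgamate the resulting space with $V_n$ along $J_+$ and $f_{\sigma'}$. The map induced by $J_-$ is $f_\sigma$, and $\norm{f_\sigma-f_{\sigma'}}\le2\theta_{k-1}$.

Every form $c$ on $\R^d$ with $\norm{c}\le1$ is the limit of an infinite sequence all of whose initial segments are of this kind. The corresponding embeddings converge to an isometry $f\colon V(\R^d,c)\to X$ with $p\circ f=p$ and $f(1,0)=e$. This proves (d).
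\end{proof}

From now on $X$ is the space given by Lemma~\ref{lem:chain}. It is infinite dimensional by (c).

\subsection{The automorphism group}

\begin{lemma}\label{lem:transitive}
The group $G$ acts transitively on $\Sigma$.
\end{lemma}

\begin{proof}
Fix $y\in\Sigma$. The inner product $\ip{\cdot}{\cdot}_x$ depends continuously on $x$ in norm. Hence there are open neighborhoods $N_1\supseteq N_2\supseteq\cdots$ of $y$ in $\Sigma$, with diameters tending to zero, such that
\[
\tfrac12|\cdot|_y\le|\cdot|_x\le2|\cdot|_y\quad\text{and}\quad|x-x'|_x<\delta(2^{-k})\qquad(x,x'\in N_k).
\]
Choose arbitrary points $x_k\in D\cap N_k$. We claim that $y\in Gx_1$.

Put $g_1:=I$ and suppose that $g_k\in G_0$ satisfies $g_kx_1=x_k$. Take $n$ with $V_k+g_kV_k\subseteq V_n$. By (a) there is an $h_k\in G_0$ with $h_kx_k=x_{k+1}$ and $|h_kv-v|_{x_{k+1}}\le2^{-k}|v|_{x_{k+1}}$ on $V_n$. Put $g_{k+1}:=h_kg_k$. For $v\in V_k$ we get
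\[
|g_{k+1}v-g_kv|_y\le2\cdot2^{-k}|g_kv|_{x_{k+1}}\le8\cdot2^{-k}|g_kv|_{x_k}=8\cdot2^{-k}|v|_{x_1}.
\]
Since $g_{k+1}$ is an isometry from $|\cdot|_{x_1}$ to $|\cdot|_{x_{k+1}}$, we also get
\[
|g_{k+1}^{-1}v-g_k^{-1}v|_{x_1}=|v-h_kv|_{x_{k+1}}\le2\cdot2^{-k}|v|_y.
\]
The sequences $(g_k)$ and $(g_k^{-1})$ are uniformly bounded and converge on $X_0$, so they converge strongly to mutually inverse operators. The limit $g$ of $(g_k)$ preserves $p$ and maps $x_1$ to $y$. By G{\aa}rding's theorem $g\Omega=\Omega$, which proves the claim.

Thus every $y\in\Sigma$ has an open neighborhood $N(y)$ with $D\cap N(y)\subseteq Gy$. If $y'\in N(y)$, then $N(y)\cap N(y')$ meets $D$, so $y'\in Gy$. The orbits are therefore open, and $\Sigma$ is connected.
\end{proof}

\begin{lemma}\label{lem:discrete}
Let $g\in G$. If, for some $x\in\Sigma$, the operator norm of $g-I$ with respect to $|\cdot|_x$ is less than one, then $g=I$.
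\end{lemma}

\begin{proof}
The points $x$ with this property form an open subset of $\Sigma$, and a nonempty open subset of $\Sigma$ spans $X$. It therefore suffices to show that $g$ fixes every $x\in D$ with this property.

Let $n$ and $z_n$ be as in (c). For $v,v'\in V_n$ we have $p(v,v',z_n)=0$ and $p(v,z_n,z_n)=-t_x(v)$. So $z_n$ is a unit vector orthogonal to $V_n$ for $\ip{\cdot}{\cdot}_x$, and \eqref{eq:proj} for $V_{n+1}$ gives
\[
p(v,z_n,u)=-t_x(v)\ip{z_n}{u}_x\qquad(v\in V_n,\ u\in X).
\]
For a fixed $v\in X$, the same identity holds up to an error that tends to zero as $n\to\infty$, uniformly for bounded $u$. Applying it to both sides of $p(v,z_n,g^{-1}z_n)=p(gv,z_n,gz_n)$, we find
\[
t_x(v)\ip{z_n}{g^{-1}z_n}_x-t_x(gv)\ip{z_n}{gz_n}_x\to0\qquad(v\in X).
\]
Both inner products are bounded, and the second is bounded away from zero by hypothesis. Passing to a subsequence, we see that $t_x\circ g$ is a multiple of $t_x$.

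Now $t_x\circ g=t_y$, where $y:=g^{-1}x\in\Sigma$. Write $y=tx+w$ with $w\in W_x$, so that $t>|w|_x$. By \eqref{eq:polar},
\[
0=t_y(w)=-2t|w|_x^2+2c_x(w)\le-2|w|_x^2\,(t-|w|_x).
\]
Hence $w=0$ and $y=x$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a continuous hyperbolic cubic form $p$ on $\ell^2$ whose hyperbolicity cone $\Omega$ has the following properties, where $G$ is the group of automorphisms of $\Omega$ that preserve $p$.
\begin{itemize}
\item[(1)] The order unit norms of $\Omega$ are equivalent to the Hilbert norm, and $\Omega$ is homogeneous.
\item[(2)] $\Aut(\Omega)=\R_{>0}\times G$, and $G$ is discrete in the operator norm. In particular, $\mathfrak{aut}(\Omega)=\R I$.
\item[(3)] The only closed $G$-invariant subspaces are $\{0\}$ and $\ell^2$.
\item[(4)] Every finite dimensional cubic hyperbolicity cone without lines is linearly isomorphic to a section of $\Omega$.
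\end{itemize}
\end{theorem}

\begin{proof}
We take $X\cong\ell^2$ as above. Statement (1) follows from Lemmas~\ref{lem:base} and~\ref{lem:transitive}, and (4) is Lemma~\ref{lem:chain}(d).

(2) Let $T\in\Aut(\Omega)$. Then $p\circ T$ vanishes on $\partial\Omega$. By (d) there is a finite dimensional subspace on which $p$ is the determinant of symmetric $3\times3$ matrices, an irreducible polynomial. Let $Y$ be any finite dimensional subspace containing it and $e$. Then $p|_Y$ is irreducible as well. The common zeros of two coprime polynomials form a set of codimension at least two, whereas $\partial\Omega\cap Y$ has codimension one in $Y$. So $p\circ T=\lambda p$ on $Y$, where $\lambda=p(Te)>0$ does not depend on $Y$. Hence $\lambda^{-1/3}T\in G$. Discreteness is Lemma~\ref{lem:discrete}. Since $\lambda$ depends continuously on $T$, a norm continuous one-parameter subgroup of $\Aut(\Omega)$ consists of scalars.

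(3) Let $Y$ be a closed invariant subspace and let $0\ne v\in Y$. If $t_x(v)=0$ for all $x\in\Sigma$, then $p(\cdot,\cdot,v)=0$, which gives $|v|_e=0$. So $t_x(v)\neq0$ for some $x$, and by transitivity we may assume that $x=e$. Let $g_n$ be the automorphism given by (b) for $V_n$. The $g_n$ are isometries for $|\cdot|_e$ that fix $e$, and they tend weakly to zero on $W_e$. Hence $g_nv\to t_e(v)e$ weakly. Thus $e\in Y$, so $\Sigma\subseteq Y$ and $Y=X$.
\end{proof}

\begin{corollary}
The projectivities act transitively on the Hilbert geometry of $\Omega$, but $\Omega$ is not Lie homogeneous. In particular, it is not the cone of a JB-algebra.
\end{corollary}

\begin{remark}\label{rem:selfdual}
The cone $\Omega$ is not self-dual for any inner product $(\cdot|\cdot)$ that defines the topology. Suppose it were. Then $Q_g:=g^*g\in\Aut(\Omega)$ for all $g\in G$. The automorphism $T:=Q_g^{-1}Q_h$ is self-adjoint and positive definite for $(Q_g\cdot|\cdot)$. Estimating spectral radii by the order unit norm shows that its spectrum lies between $1/M(Q_ge/Q_he)$ and $M(Q_he/Q_ge)$. So for fixed $g$, Theorem~\ref{thm:main}(2) implies that $T$ is a scalar $\lambda$ once $Q_he$ is close enough to $Q_ge$. In that case $hg^{-1}$ multiplies norms by $\sqrt\lambda$ and preserves $\Sigma$, which is bounded away from zero, so $\lambda=1$. The set $\{Q_ge\colon g\in G\}$ is thus discrete, hence countable. But then $(ge|ge)=(Q_ge|e)$ takes only countably many values, although $\Sigma=Ge$ is connected and unbounded.
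\end{remark}

\subsection{A bounded homogeneous domain}

We use the following theorem of Upmeier \cite{Up} and Vigu\'e \cite{Vi}. The complete holomorphic vector fields on a bounded domain in a complex Banach space form a real Banach--Lie algebra, normed by the supremum over a small ball inside the domain.

\begin{theorem}\label{thm:tube}
The tube $\mathcal T:=X+i\Omega$ is biholomorphic to a bounded homogeneous domain in complex $\ell^2$. Every complete holomorphic vector field on $\mathcal T$ has the form $z\mapsto\lambda z+a$ with $\lambda\in\R$ and $a\in X$. Consequently, no connected Banach--Lie group acts analytically and transitively on $\mathcal T$ by biholomorphic maps.
\end{theorem}

\begin{proof}
The real translations and $\Aut(\Omega)$ generate a transitive group. Since $r(w)\ge|w|$, the tube $\mathcal T$ lies in the tube over the cone of a spin factor, which the Cayley transform maps biholomorphically onto a bounded domain \cite{BKU}. This proves the first statement.

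Let $\mathfrak g$ be the Banach--Lie algebra of complete holomorphic vector fields on $\mathcal T$, with bracket $[\xi,\eta]=\eta'\xi-\xi'\eta$. It contains the real constants and the identity field. Hence
\[
(\Theta\eta)(z):=\eta'(z)(z-ie)-\eta(z)
\]
is induced by a bounded operator $\Theta$ on the complexification of $\mathfrak g$. The map $\tau_k$ that assigns to a field its Taylor term of degree $k$ at $ie$ is bounded, and $\tau_k\Theta=(k-1)\tau_k$. So $\tau_k=0$ for $k>\norm{\Theta}+1$, and all fields in $\mathfrak g$ are polynomial.

Consider an affine automorphism $z\mapsto Lz+b$ of $\mathcal T$. The directions of the real lines contained in $\mathcal T$ form $X$, so $LX=X$ and $L\Omega+\operatorname{Im}b=\Omega$. Comparing vertices gives $b\in X$ and $L\in\Aut(\Omega)$. By Theorem~\ref{thm:main}(2), the affine fields in $\mathfrak g$ therefore have the stated form.

Suppose that $\eta\in\mathfrak g$ has degree $k\ge2$, and let $Q$ be the symmetric $k$-linear map of its leading term. Bracketing $k-1$ times with a constant $a\in X$ gives an affine field, so $Q(a,\dots,a,b)=\lambda(a)b$ for a scalar polynomial $\lambda$. Differentiating $Q(a,\dots,a)=\lambda(a)a$ in a direction $b\notin\R a$ gives $(k-1)\lambda(a)b\in\R a$. Hence $\lambda=0$ and $Q=0$, a contradiction.

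A connected Banach--Lie group is generated by its one-parameter subgroups. It therefore acts by maps $z\mapsto\mu z+a$ with $\mu>0$ and $a\in X$, and these preserve the ray through $\operatorname{Im}z$.
\end{proof}

\section{Strictly convex homogeneous cones}

A cone is \emph{strictly convex} if the sum of two linearly independent boundary vectors is always an interior point, and \emph{smooth} if it has a unique supporting hyperplane at each nonzero boundary point. The cone of Theorem~\ref{thm:main} is neither, since it has the positive octant as a section. Our second construction adapts the classical proof that certain nonseparable $L^p$-spaces have transitive norms, see \cite{Ro,CFR}.

Fix $0<\eps<1$. Put $\phi(s):=s^2+\eps s|s|$ and $\Delta(b,u):=\phi(b+u)-\phi(b)-\phi'(b)u$. Then
\begin{equation}\label{eq:delta}
(1-\eps)u^2\le\Delta(b,u)\le(1+\eps)u^2,\qquad\Delta(\rho b,\rho u)=\rho^2\Delta(b,u)\quad(\rho>0).
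\end{equation}
Let $\Gamma$ be an uncountable set and let $Z:=\Gamma\times\{-1,0,1\}\times(0,\infty)$, with the measure $\mu$ that is Lebesgue measure on each half-line. Let $\sigma\colon Z\to\{-1,0,1\}$ be the second coordinate. On $H:=L^2(\mu)$ define
\[
F(h):=\int\Delta(\sigma,h)\,d\mu.
\]
With $F'(k)u:=\int(\phi'(\sigma+k)-\phi'(\sigma))u\,d\mu$ we have
\begin{equation}\label{eq:taylor}
F(k+u)=F(k)+F'(k)u+\int\Delta(\sigma+k,u)\,d\mu.
\end{equation}
By \eqref{eq:delta}, and since $\phi'$ is Lipschitz, $F$ is strictly convex and continuously differentiable.

\begin{lemma}\label{lem:rearrange}
For all $k\in H$ and $\lambda>0$ there is a bounded invertible operator $L$ on $H$ such that $\int\Delta(\sigma+k,Lh)\,d\mu=\lambda F(h)$ for all $h\in H$.
\end{lemma}

\begin{proof}
Put $b:=\sigma+k$. Let $\rho:=|b|$ where $b\neq0$ and $\rho:=1$ elsewhere. We claim that for each $j\in\{-1,0,1\}$ the measure spaces $(\{\sgn b=j\},\rho^2\mu)$ and $(\{\sigma=j\},\lambda\mu)$ are isomorphic modulo null sets. Choose a countable set $\Gamma_0\subseteq\Gamma$ over which $k$ is supported and which contains an index over which $k$ vanishes. Over $\Gamma_0$ both spaces are standard, nonatomic, $\sigma$-finite and of infinite mass, so they are isomorphic. Over every other index we use a dilation of the half-line. This proves the claim.

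We obtain an isomorphism $\tau\colon(Z,\rho^2\mu)\to(Z,\lambda\mu)$ with $\sigma\circ\tau=\sgn b$. Put $Lh:=\rho\cdot(h\circ\tau)$. Then $\lambda^{-1/2}L$ is a surjective isometry, and $\Delta(b,Lh)=\rho^2\Delta(\sigma,h)\circ\tau$ by \eqref{eq:delta}. Integrating gives the result.
\end{proof}

\begin{theorem}\label{thm:strict}
Let $0<\eps<1$. Every nonseparable real Hilbert space contains a smooth, strictly convex, homogeneous open cone that is not linearly isomorphic to a Lorentz cone. Its order unit norms are equivalent to the Hilbert norm, and its Hilbert geometry is bi-Lipschitz equivalent to that of a Lorentz cone with distortion at most $\sqrt{(1+\eps)/(1-\eps)}$.
\end{theorem}

\begin{proof}
For a suitable $\Gamma$ the given space is $\R^2\oplus H$. Consider the open convex cone
\[
C:=\{(s,t,h)\colon s>0,\ t>sF(h/s)\}.
\]
By \eqref{eq:delta} we have $\Lambda_+\subseteq C\subseteq\Lambda_-$ for the Lorentz cones $\Lambda_\pm:=\{s>0,\ st>(1\pm\eps)|h|^2\}$, which gives the statement about the norms. The boundary of $C$ consists of the rays through the points $(1,F(h),h)$ and the ray through $(0,1,0)$. As $F$ is strictly convex, so is $C$. The cone is smooth at $(1,F(h),h)$ because $F$ is differentiable, and at $(0,1,0)$ because this is also a boundary point of the smooth cone $\Lambda_+$.

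Given $k$ and $\lambda$, take $L$ from Lemma~\ref{lem:rearrange}. By \eqref{eq:taylor}, the invertible operator
\[
(s,t,h)\mapsto\big(s,\ \lambda t+sF(k)+F'(k)Lh,\ sk+Lh\big)
\]
multiplies $t-F(h)$ by $\lambda$ on the hyperplane $s=1$. It is therefore an automorphism of $C$, and it sends $(1,1,0)$ to $(1,\lambda+F(k),k)$. So $C$ is homogeneous.

If $h$ is the indicator function of a subset of $\{\sigma=0\}$ of measure one, then $F(uh)=\phi(u)$ for $u\in\R$. Thus $C$ has a three dimensional section bounded by halves of two different conics, and it is not a Lorentz cone.

Finally, on the cross-section $\{t>F(h)\}$ Hilbert's metric is the length metric of the Finsler norm $1/r_++1/r_-$, where $r_\pm\in(0,\infty]$ are the times at which the line with the given velocity meets the boundary in the two directions \cite{Nu}. For a point $(t,k)$ and a velocity $(\dot t,u)$ put $\lambda:=t-F(k)$ and $\dot\lambda:=\dot t-F'(k)u$. By \eqref{eq:delta} and \eqref{eq:taylor}, the norm of the velocity lies between the two numbers
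\[
\lambda^{-1}\sqrt{\dot\lambda^2+4(1\pm\eps)\lambda|u|^2}.
\]
The case $\eps=0$ is the paraboloid $\{t>|h|^2\}$, a cross-section of a Lorentz cone. The diffeomorphism $(t,h)\mapsto(t-F(h)+|h|^2,h)$ onto it preserves $\lambda$, $\dot\lambda$ and $u$, so it has the stated distortion.
\end{proof}

\begin{remark}
Lemma~\ref{lem:rearrange} needs $\Gamma$ to be uncountable, as otherwise $\sigma+k$ may vanish nowhere. We do not know whether a strictly convex homogeneous cone in a separable Hilbert space must be a Lorentz cone.
\end{remark}

\subsection*{Appendix: proof of Theorem~\ref{thm:link}}

Put $a:=\cos\theta$ and $b:=\sin\theta$, and let
\[
\alpha:=\frac{2a^2-b^2}{2a^3},\qquad\beta:=\frac3{2a},\qquad\alpha':=\frac{2b^2-a^2}{2b^3},\qquad\beta':=\frac3{2b}.
\]
As $\theta\le\frac1{20}$, we have $0.99\le\alpha\le1$, $1.5\le\beta\le1.51$, and $\alpha+\beta+|\alpha'|+\beta'\le\theta^{-3}$. For a cubic form $m$ on $W$ define cubic forms on $W\oplus W$ by
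\[
Em(u,z):=\alpha\,m(u)+\beta\,m(u,z,z),\qquad Om(u,z):=\alpha'm(z)+\beta'm(u,u,z).
\]
The derivative of $Em$ at $j_\pm w$ in the direction $v=(u,z)$ is
\[
(3\alpha a^2+\beta b^2)\,m(w,w,u)\pm2\beta ab\,m(w,w,z)=3m(w,w,au\pm bz),
\]
and the computation for $Om$ is similar. Since $j_\pm^*v=au\pm bz$, the trilinear forms satisfy
\begin{equation}\label{eq:jets}
Em(j_\pm w,j_\pm w,v)=m(w,w,j_\pm^*v),\qquad Om(j_\pm w,j_\pm w,v)=\pm m(w,w,j_\pm^*v).\tag{A.1}
\end{equation}
Let $n:=\frac12(c_+-c_-)$. Then $c:=\frac12E(c_++c_-)+On$ satisfies the required identities, and it remains to prove that $\norm{c}\le1$.

Fix a unit vector $v=(u,z)$. Its distance to $j_\pm W$ is $d_\pm=|bu\mp az|$. Put $d:=\min\{d_+,d_-\}$. We claim that
\begin{equation}\label{eq:slack}
Em(v)\le1-\tfrac1{18}\theta^2d^2\qquad\text{whenever }\norm{m}\le1.\tag{A.2}
\end{equation}

Write $r:=|u|=\cos\phi$ and $s:=|z|=\sin\phi$ with $0\le\phi\le\pi/2$, and let $y:=r/a$. Then
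\begin{equation}\label{eq:scalar}
\alpha r^3+\beta rs^2=\tfrac12(3y-y^3)=1-\tfrac12(1-y)^2(2+y)\le1-(\cos\theta-\cos\phi)^2.\tag{A.3}
\end{equation}
By \eqref{eq:banach}, the left side is an upper bound for $Em(v)$. If $s\ge\frac15$, then $\cos\theta-\cos\phi\ge\frac1{60}$, and \eqref{eq:slack} follows because $\theta d\le\frac1{20}$.

Suppose that $s<\frac15$. Write $u=re_1$ and $z=s\zeta$ with $\zeta=e_1\cos\psi+e_2\sin\psi$, where $e_1,e_2$ are orthonormal and $0\le\psi\le\pi$. (If $z$ is a multiple of $u$, take $\sin\psi=0$ and omit $e_2$.) Put $\nu:=1-m(e_1)\ge0$. The functional $m(e_1,e_1,\cdot)$ has norm at most one by \eqref{eq:banach}, so
\[
m(e_1,e_1,e_2)^2\le1-m(e_1)^2\le2\nu.
\]
Furthermore, $2m(e_1)+6m(e_1,e_2,e_2)=m(e_1+e_2)+m(e_1-e_2)\le4\sqrt2<6$, so $m(e_1,e_2,e_2)\le\frac13(2+\nu)$. Using $2\sqrt{2\nu}\sin\psi\le\frac16\sin^2\psi+12\nu$, we obtain
\[
m(e_1,\zeta,\zeta)\le\cos^2\psi+2\sqrt{2\nu}\sin\psi+\tfrac13(2+\nu)\sin^2\psi\le1-\tfrac16\sin^2\psi+13\nu.
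\]
Since $s<\frac15$, we have $\alpha r^2\ge13\beta s^2$ and $\beta r\ge1$. Therefore
\[
Em(v)=\alpha r^3(1-\nu)+\beta rs^2m(e_1,\zeta,\zeta)\le\alpha r^3+\beta rs^2-\tfrac16s^2\sin^2\psi.
\]
We also have
\[
|\cos\theta-\cos\phi|=2\sin\tfrac{\theta+\phi}2\,\big|\sin\tfrac{\theta-\phi}2\big|\ge\tfrac13\theta\,|\sin(\theta-\phi)|.
\]
Together with \eqref{eq:scalar} this gives
\[
Em(v)\le1-\tfrac19\theta^2\sin^2(\theta-\phi)-\tfrac16s^2\sin^2\psi.
\]
On the other hand, $br-as=\sin(\theta-\phi)$ and $(1-|\cos\psi|)^2\le\sin^2\psi$, so
\[
d^2=(br-as|\cos\psi|)^2+a^2s^2\sin^2\psi\le2\sin^2(\theta-\phi)+3s^2\sin^2\psi.
\]
The last two inequalities prove \eqref{eq:slack}.

Now choose the sign for which $d_\pm=d$, and write $c=Ec_\pm+R$ with $R:=On\mp En$. By \eqref{eq:banach} we have $\norm{R}\le\theta^{-3}\norm{n}\le\theta^2/100$, and by \eqref{eq:jets} we have $R(j_\pm w,j_\pm w,\cdot)=0$ for all $w\in W$. Decompose $v=v_1+v_2$ with $v_1\in j_\pm W$ and $v_2\perp j_\pm W$, so that $|v_2|=d$. Then
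\[
|R(v)|=|3R(v_1,v_2,v_2)+R(v_2)|\le4\norm{R}d^2\le\tfrac1{25}\theta^2d^2.
\]
With \eqref{eq:slack} for $m=c_\pm$ this yields $c(v)\le1$. As $c$ is odd and $v$ was an arbitrary unit vector, $\norm{c}\le1$.\qed

\end{document}
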